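\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Landau damping of the nonlinear ion acoustic wave to all orders in $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An evolution equation for weakly nonlinear ion acoustic waves is derived from the Wigner equation without expanding the response of the resonant electrons in $\hbar$ or in the wave amplitude. It is a KdV equation with a nonlinear Landau term built from the scattering states of the electrons. The Landau term of earlier theories is its first Born approximation. When the trapped electrons stay thermal, or are absent, the soliton amplitude decays as $(1+Dt/t_0)^{-2}$. We find $D$ explicitly as a function of the quantum parameter $H=\hbar\omega_{pe}/T_*$, whereas linear Landau theory gives $D=1$. The factor $D$ is below $1/4\pi^2$ for $H\le2$, is $O(\hbar^4)$ in the classical limit, and vanishes at an infinite sequence of values of $H$. At $H=2$, for any degeneracy, the equation is solved by inverse scattering: the radiation is damped at the linear Landau rate and the solitons survive. For $H\ne2$, small compressive solitons with thermal trapped electrons are unstable in a strictly collisionless plasma.
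\end{abstract}

\maketitle

\section{Introduction}

The wave nature of electrons matters in dense astrophysical and laser-compressed plasmas. Quantum fluid models give a convenient account of ion acoustic solitons in such systems \cite{HM}, but they contain no resonant particles. The lifetime of a soliton has to be found from the Wigner equation.

For a classical plasma, Ott and Sudan \cite{OS} added a linear Landau term to the KdV equation and found that the soliton amplitude falls as the inverse square of time. Meiss and Morrison \cite{MM} followed the electron orbits in a frozen soliton and predicted that the damping saturates. Mukherjee, Bose and Janaki \cite{MBJ} extended the calculation of Ott and Sudan to the Wigner equation truncated at order $\hbar^2$. They obtained a higher order KdV equation with linear Landau terms. They found no exact solitary wave, and their quantum terms dropped out of the decay law. Barman and Misra \cite{BM} included quantum dispersion and ion resonances within the same truncation. They kept the Landau term linear and left the untruncated problem open. Misra, Chatterjee and Brodin \cite{MCB} added one nonlinear correction, the two-plasmon resonance, for electron acoustic waves. Quantum trapping has also been studied for periodic Langmuir waves \cite{Dal,BZM}.

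In this article the resonant response is summed to all orders. This is necessary because the amplitude of a KdV soliton times its squared width is a constant. As a quantum scatterer the soliton therefore has a fixed strength, which does not decrease with its amplitude. We obtain the evolution equation (\ref{main}) and the decay law (\ref{law}). For $H\le2$ the decay is at least 39 times slower than linear Landau theory predicts. We also find exact solitary waves, and we solve the initial value problem at $H=2$.

Two ideas are borrowed from other subjects. The connection between friction on a soliton and reflection of the surrounding particles is known in condensed matter physics \cite{CC,EHG}. KdV equations with sources made of squared eigenfunctions were integrated by Mel'nikov \cite{Mel} and by Leon and Latifi \cite{LL}. Here such a source follows from the Wigner equation.

Section II derives the evolution equation. Section III treats its balance laws, the decay of the soliton, undamped waves, the case $H=2$ and the collisionless instability. Section IV contains concluding remarks. Sections II and III\,B are formal asymptotic expansions of the kind used in \cite{OS,MBJ,BM}. The results of the other parts of Section III involve no further approximation.

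\section{Derivation of the evolution equation}

The ions are a cold fluid. The Wigner function of the electrons is the phase space symbol of a density operator $\varrho$, and we write the Wigner equation in operator form:
\begin{gather}
n_t+(nu)_x=0,\qquad u_t+uu_x=-\phi_x,\qquad \phi_{xx}=n_e-n,\label{ions}\\
\varrho_t=\frac{[\hat h,\varrho]}{i\delta H}-\nu\bigl(\varrho-F(\hat h)\bigr),\qquad
\hat h=\tfrac12\hat p^2-\phi,\qquad \hat p=-iH\partial_x,\qquad n_e=2\pi H\varrho(x,x).\label{wig}
\end{gather}
The unit of energy is $T_*=n_0(\partial n_0/\partial\mu_e)^{-1}$, where $\mu_e$ is the chemical potential. It equals $k_BT_e$ for Maxwellian electrons. Length is measured in $\lambda_D=(T_*/4\pi n_0e^2)^{1/2}$, time in $\omega_{pi}^{-1}$, and the velocity of each species in $(T_*/m_{i,e})^{1/2}$. The parameters are
\[
\delta=\sqrt{m_e/m_i},\qquad H=\hbar\omega_{pe}/T_* .
\]
We allow a weak relaxation rate $\nu\ge0$. The collisionless model of \cite{MBJ} is $\nu=0$.

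The ambient distribution, integrated over transverse velocities, is $F(v^2/2)$, with $F$ smooth, strictly decreasing and rapidly decaying. In these units $\bar n(\phi)=\int F(v^2/2-\phi)\,dv$ satisfies $\bar n(0)=\bar n'(0)=1$. Two more constants will appear:
\[
\sigma=\bar n''(0),\qquad w=-F'(0).
\]
A Maxwellian has $\sigma=1$ and $w=1/\sqrt{2\pi}$. A strongly degenerate gas has $\sigma=1/3$ and $w=1/\sqrt{12}$. We assume $\sigma<3$ and $\sigma H^2\neq12$.

We introduce
\[
\xi=\epsilon^{1/2}(x-t),\qquad \tau=\epsilon^{3/2}t,\qquad \phi=\epsilon\phi^{(1)}+\epsilon^2\phi^{(2)}+\dots,
\]
and expand $n-1$ and $u$ in the same way. The limit is $\epsilon\to0$ with $H$ fixed, $\delta=O(\epsilon)$ and $\nu\delta\ll\epsilon$. The quantum parameter of \cite{MBJ} is then $Q=\epsilon H^2/24$.

\subsection{Electron density}

After a Galilean transformation to the wave frame, (\ref{wig}) becomes
\begin{equation}
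\eta\bigl[\varrho_\tau+\hat\nu\bigl(\varrho-F(\hat h_\delta)\bigr)\bigr]=-i[L,\varrho],\qquad
L=-\partial_\xi^2+V,\qquad V=-\frac{2\phi}{\epsilon H^2}.\label{frame}
\end{equation}
Here $\eta=2\delta\epsilon^{1/2}/H$, $\hat\nu=\nu\epsilon^{-3/2}$ and $\hat h_\delta=\frac12(\hat p+\delta)^2-\phi$.

The operator $L$ contains no small parameter. For resonant electrons, with $v=\epsilon^{1/2}Hk$ and $k=O(1)$, all powers of $\hbar$ and of $\phi$ in the Wigner equation are thus of the same order. The small parameters are $\eta$ and $\eta\hat\nu$. To leading order in them $[L,\varrho]=0$, so $\varrho$ is built from eigenfunctions of the instantaneous operator $L$. This is the adiabatic approximation of scattering theory \cite{AEGS}.

We use standard notation \cite{Mar,DT}. The solutions $f_\pm$ of $Lf=k^2f$ behave as $e^{\pm ik\xi}$ for $\xi\to\pm\infty$, and
\[
f_-=a\bar f_++bf_+,\qquad |a|^2=1+|b|^2,\qquad R=b/a .
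\]
The waves incident from the left and from the right are $\psi_k^\pm=f_\pm/a$, and $|R|^2$ is the reflection probability. The normalized bound states $\chi_j$ have eigenvalues $-\kappa_j^2$ and energies $E_j=-\epsilon H^2\kappa_j^2/2$.

Incoming electrons carry the ambient distribution $F((v+\delta)^2/2)$. Writing the occupation of the $j$th level as $F(E_j)+\beta_j$, we have
\begin{equation}
n_e=\epsilon^{1/2}H\Bigl\{\sum_\pm\int_0^\infty F\bigl(\tfrac12(\pm\epsilon^{1/2}Hk+\delta)^2\bigr)|\psi^\pm_k|^2dk+2\pi\sum_j[F(E_j)+\beta_j]\chi_j^2\Bigr\}.\label{ne}
\end{equation}
We split this into three parts.

(i) For $\delta=\beta_j=0$, (\ref{ne}) is the equilibrium density $2\pi HF(\hat h)(x,x)$, bound states included. It is dominated by thermal electrons, for which the Wigner--Kirkwood expansion \cite{Wig} is an expansion in $\epsilon$:
\[
2\pi HF(\hat h)(x,x)=\bar n(\phi)+\frac{H^2}{12}\bar n''(\phi)\phi_{xx}+O(\epsilon^3).
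\]

(ii) The first order change in the incoming distribution is $\delta vF'(v^2/2)$. It is odd in $v$, so it multiplies $|\psi_k^+|^2-|\psi_k^-|^2$. From $\psi_k^-=\bar f_++Rf_+$ and $|a|^{-2}=1-|R|^2$,
\[
|\psi_k^+|^2-|\psi_k^-|^2=-2|R|^2|f_+|^2-2\,\mathrm{Re}(Rf_+^2).
\]
For a smooth pulse $R$ decays rapidly in $k$, so $F'$ may be replaced by $-w$. The contribution to $n_e$ is $-w\delta\epsilon H^2J$, where
\begin{equation}
J=\int_0^\infty k\bigl(|\psi_k^+|^2-|\psi_k^-|^2\bigr)dk=-\int_{-\infty}^\infty|k|\bigl(|R|^2|f_+|^2+Rf_+^2\bigr)dk .\label{J}
\end{equation}

(iii) To find $\beta_j$, take the expectation of (\ref{frame}) in the state $\chi_j$. The commutator drops out. The expectation of $F(\hat h_\delta)$ is $F(E_j)+O(\delta^2)$, because its first order term is a commutator with $F(\hat h)$. Hence $\dot\beta_j+\hat\nu\beta_j=-dF(E_j)/d\tau$. We put $\beta_j=-H\epsilon^{3/2}\mu_j/2\pi$ and obtain
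\begin{equation}
\frac{d\mu_j}{d\tau}+\hat\nu\mu_j=K\frac{d\kappa_j^2}{d\tau},\qquad K=\frac{\pi wH}{\epsilon^{1/2}}.\label{mu}
\end{equation}
For $\nu=0$ this says that the occupations are conserved, which is the quantum form of adiabatic trapping \cite{Gur}. We consider trapped populations close enough to thermal that $\mu_j=O(1)$.

Adding the three parts gives
\begin{equation}
n_e=1+\phi+\frac\sigma2\phi^2+\frac{\sigma H^2}{12}\phi_{xx}-\epsilon^2H^2\Bigl(\alpha J+\sum_j\mu_j\chi_j^2\Bigr)+o(\epsilon^2),\qquad \alpha=\frac{w\delta}{\epsilon}.\label{closure}
\end{equation}

The omitted terms are estimated as follows.
\begin{itemize}
\item The $\delta^2$ term of the incoming distribution is a function of energy with zero velocity integral. By the expansion in (i), its leading effect comes from its absence in the bound states and is $O(\delta^2\epsilon^{1/2})$.
\item The time derivative in (\ref{frame}) acts on the part of $\varrho$ that depends on $V$, which is $O(\epsilon)$. With the prefactor in (\ref{ne}), it changes $n_e$ by $O(\eta\epsilon^{3/2})=O(\epsilon^3)$.
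\item Collisions change part (ii) by a relative amount that vanishes with $\eta\hat\nu$.
\end{itemize}
To the same accuracy, $V=-2\phi^{(1)}/H^2$ from now on.

\subsection{Calculation at orders $\epsilon$ and $\epsilon^2$}

At order $\epsilon$, (\ref{ions}) and (\ref{closure}) give $n^{(1)}=u^{(1)}=\phi^{(1)}$. At the next order, the sum of the two fluid equations and Poisson's equation are
\begin{gather*}
2\phi^{(1)}_\tau+3\phi^{(1)}\phi^{(1)}_\xi=(n^{(2)}-\phi^{(2)})_\xi,\\
n^{(2)}-\phi^{(2)}=\frac\sigma2\bigl(\phi^{(1)}\bigr)^2-\Bigl(1-\frac{\sigma H^2}{12}\Bigr)\phi^{(1)}_{\xi\xi}-H^2\Bigl(\alpha J+\sum_j\mu_j\chi_j^2\Bigr).
\end{gather*}
Eliminating the second order quantities, we arrive at
\begin{equation}
V_\tau-\frac{12B}{g}VV_\xi+BV_{\xi\xi\xi}=\frac{\partial}{\partial\xi}\Bigl(\alpha J[V]+\sum_j\mu_j\chi_j^2\Bigr),\label{main}
\end{equation}
where
\begin{equation}
A=\frac{3-\sigma}2,\qquad B=\frac12\Bigl(1-\frac{\sigma H^2}{12}\Bigr),\qquad g=\frac{24B}{AH^2}=2+\frac{6(4-H^2)}{(3-\sigma)H^2}.\label{g}
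\end{equation}
For a Maxwellian, $g=12/H^2-1$. Equations (\ref{J}), (\ref{mu}) and (\ref{main}) form a closed system. The left side is the known quantum KdV equation \cite{HM}. The local nonlinear quantum terms of \cite{MBJ} are of relative size $Q=O(\epsilon)$, while the right side is kept in full.

To recover the earlier Landau term, use the first Born approximation,
\[
|\psi_k^+|^2-|\psi_k^-|^2\simeq\frac1k\int V(\xi')\sin2k(\xi'-\xi)\,d\xi' .
\]
It gives
\begin{equation}
\alpha J_\xi\simeq-\frac\alpha2\,P\!\int\frac{V_{\xi'}\,d\xi'}{\xi-\xi'} .\label{born}
\end{equation}
For a Maxwellian $\alpha/2=(\delta/\epsilon)/\sqrt{8\pi}$, which is the coefficient in \cite{OS,MBJ}. This term damps the wave number $q$ at the rate $\pi\alpha|q|/2$. For a soliton the Born approximation requires $|g|\ll1$, whereas $g\to\infty$ in the classical limit.

\section{Properties of the equation}

We take $\alpha>0$ unless stated otherwise. Solutions are assumed smooth, with $V$ and its derivatives integrable with weight $1+|\xi|$, locally uniformly in $\tau$. Then $R$ decays faster than any power of $k$.

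One more standard fact is needed \cite{DT}. The function
\begin{equation}
G=f_+f_-/a=|f_+|^2+Rf_+^2\qquad(k\text{ real})\label{G}
\end{equation}
is $-2ik$ times the diagonal Green function of $L$. It continues to $\mathrm{Im}\,k>0$, with simple poles of residue $i\chi_j^2$ at $k=i\kappa_j$, and $G-1=O(1/k)$ at infinity.

\subsection{Balance of ion number and wave energy}

For all $H$ and $\nu$, solutions of (\ref{main}) obey
\begin{align}
\frac{d}{d\tau}\int V\,d\xi&=-4\alpha\int_0^\infty k|R|^2dk,\label{mass}\\
\frac{d}{d\tau}\int V^2d\xi&=-16\alpha\int_0^\infty k^3|R|^2dk,\label{energy}\\
\frac{d\kappa_j^2}{d\tau}&=6B\Bigl(1-\frac2g\Bigr)\int VV_\xi\chi_j^2\,d\xi .\label{levels}
\end{align}

By (\ref{J}) and the Riemann--Lebesgue lemma, $J\to-2\int_0^\infty k|R|^2dk$ as $\xi\to+\infty$. Exchanging the two ends gives the opposite limit at $-\infty$. Integration of (\ref{main}) then yields (\ref{mass}).

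Next, any solution of $L\psi=E\psi$ satisfies $\partial_\xi[\,|\psi_\xi|^2+(E-V)|\psi|^2]=-V_\xi|\psi|^2$. For $\psi_k^+$ the bracket tends to $2k^2(1+|R|^2)$ at $-\infty$ and to $2k^2(1-|R|^2)$ at $+\infty$. Treating $\psi_k^-$ and $\chi_j$ in the same way, we get
\begin{equation}
\int V_\xi|\psi_k^\pm|^2d\xi=\pm4k^2|R|^2,\qquad \int V_\xi\chi_j^2\,d\xi=0 .\label{force}
\end{equation}
Multiplying (\ref{main}) by $2V$ and integrating by parts gives (\ref{energy}).

Finally, real solutions $y,z$ at energies $E,E'$ satisfy
\[
\partial_\xi(yz_\xi-y_\xi z)^2=(E-E')\bigl[y^2(z^2)_\xi-(y^2)_\xi z^2\bigr].
\]
Taking $y=\chi_j$ shows that the right side of (\ref{main}) is orthogonal to $\chi_j^2$. So is $6VV_\xi-V_{\xi\xi\xi}$, since the KdV flow preserves eigenvalues \cite{GGKM}. Now (\ref{levels}) follows from $d\kappa_j^2/d\tau=-\int V_\tau\chi_j^2d\xi$.

The wave energy, which is proportional to $\int V^2d\xi$, is therefore lost only by reflection of electrons. The Landau term does not move the bound levels. The ion content of the pulse, conserved in \cite{MBJ}, changes at second order in $R$. The total ion number is still conserved by (\ref{ions}), the difference being carried by the second order flux far from the pulse.

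\subsection{Decay of the solitary wave}

The terms in $\mu_j$ can be dropped in two situations. If $g<0$, the soliton is a barrier and binds no electrons, so $\nu=0$ is allowed. If $\hat\nu\gg K$, then by (\ref{mu}) collisions keep the bound states thermal. This second case is the range
\begin{equation}
\epsilon\ll\nu\ll\epsilon/\delta,\label{window}
\end{equation}
which is wide because $\delta$ is small.

Without its right side, (\ref{main}) has the soliton
\begin{equation}
U=-g\kappa^2\sech^2\kappa(\xi-X),\qquad \dot X=4B\kappa^2 .\label{sol}
\end{equation}
This is a P\"oschl--Teller potential, whose reflection probability is \cite{LaLi}
\begin{equation}
|R|^2=\frac{S}{\sinh^2(\pi k/\kappa)+S},\qquad S=\cos^2\Bigl(\frac\pi2\sqrt{1+4g}\Bigr).\label{PT}
\end{equation}
The number $S$ does not depend on the amplitude.

For $\alpha\ll1$ we apply the two-time method of \cite{OS,MBJ}. Put $V=U+\alpha V_1+\dots$ and $\kappa=\kappa(\alpha\tau)$. In the soliton frame $V_1$ is governed by $B\partial_\xi\mathcal L$, where
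\[
\mathcal L=-\partial_\xi^2+4\kappa^2-12\kappa^2\sech^2\kappa\xi .
\]
The only localized null vector of the adjoint is $U$. Secular growth is avoided if the forcing is orthogonal to $U$, and this condition is (\ref{energy}) evaluated on $U$. Since $\int U^2d\xi=\frac43g^2\kappa^3$, it reads
\begin{equation}
\frac{d\kappa}{d\tau}=-\frac{6\zeta(3)}{\pi^2}\alpha D\kappa^2,\qquad
D=\frac{2\pi^2}{3\zeta(3)g^2}\int_0^\infty\frac{S\,q^3\,dq}{\sinh^2\pi q+S}.\label{D}
\end{equation}
The amplitude of $\phi$ is $N=12\epsilon|B|\kappa^2/A$. Integrating (\ref{D}), we find
\begin{equation}
N(t)=\frac{N(0)}{(1+Dt/t_0)^2},\qquad \frac1{t_0}=\frac{6\zeta(3)}{\pi^2}\,w\delta\sqrt{\frac{AN(0)}{12|B|}} .\label{law}
\end{equation}
As $g\to0$, $S\simeq\pi^2g^2$ and $D\to1$. With $D=1$ and the classical values of $A$, $B$ and $w$, (\ref{law}) is the law of \cite{OS,MBJ}.

For $g=\lambda(\lambda+1)$ with real $\lambda$, we have $S=\sin^2\pi\lambda$ and
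\[
\frac{S}{\sinh^2\pi q+S}=2\tan\pi\lambda\sum_{m\ge1}e^{-2\pi mq}\sin2\pi m\lambda .
\]
Termwise integration gives
\begin{equation}
D=\frac{\tan\pi\lambda}{2\pi^2\zeta(3)\lambda^2(\lambda+1)^2}\sum_{m=1}^\infty\frac{\sin2\pi m\lambda}{m^4},\label{clausen}
\end{equation}
understood as a limit at half-integer $\lambda$. The denominator in (\ref{D}) lies between $\sinh^2\pi q$ and $\cosh^2\pi q$. The integrals of $y^3/\sinh^2y$ and $y^3/\cosh^2y$ over $y>0$ are $\frac32\zeta(3)$ and $\frac98\zeta(3)$. Hence
\begin{equation}
\frac34\,\frac{\sin^2\pi\lambda}{\pi^2g^2}\le D\le\frac{\sin^2\pi\lambda}{\pi^2g^2}.\label{bounds}
\end{equation}

For $H\le2$, (\ref{g}) gives $g\ge2$, so $D<1/4\pi^2$. For Maxwellian electrons at $H=1$, $D$ lies between $1.2\times10^{-4}$ and $1.7\times10^{-4}$. As $H\to0$, $D$ oscillates in $1/H$ under an envelope proportional to $H^4$, so it has no power series in $\hbar$. Its vanishing in that limit agrees with the classical saturation of \cite{MM}.

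\subsection{Undamped solitary waves}

For a travelling wave the left side of (\ref{energy}) is zero. Thus $R\equiv0$, and $J\equiv0$ by (\ref{J}). If $\mu_j=0$, the wave must be the soliton (\ref{sol}) with $S=0$. Conversely, that soliton solves (\ref{mu}) and (\ref{main}) exactly. A solitary wave with thermal trapped electrons therefore exists if and only if $g=\ell(\ell+1)$ for a positive integer $\ell$, that is,
\begin{equation}
H^2=\frac{24}{2\sigma+(3-\sigma)\ell(\ell+1)} .\label{Hl}
\end{equation}
For a Maxwellian these values are $H^2=4,\ 12/7,\ 12/13,\dots$. The first is $H=2$ for every $\sigma$.

When $\nu=0$, the $\mu_j$ of a travelling wave are free constants, and there are exact solutions for every $H$. Take
\[
V=-\ell(\ell+1)\kappa^2Z,\qquad Z=\sech^2\kappa(\xi-c\tau),
\]
with an integer $\ell\ge2$ and any $\kappa>0$ and $c$. The bound states are associated Legendre functions. Their squares are $Z^j$, $j=1,\dots,\ell$, times polynomials in $Z$ of degree $\ell-j$ with nonzero constant term. They thus form a basis for the span of $Z,\dots,Z^\ell$. The left side of (\ref{main}) is the derivative of a combination of $Z$ and $Z^2$, so exactly one choice of the $\mu_j$ gives a solution.

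These waves are undamped only to the order of (\ref{main}). Indeed, \emph{the full system (\ref{ions})--(\ref{wig}) with $\nu=0$ has no nontrivial smooth, rapidly decreasing solitary wave of speed $c\neq0$, whatever its amplitude and its bound state occupations}. Here the incoming electrons have the ambient distribution, and $n\to1$, $u\to0$ at infinity.

To prove this, note that for a steady wave (\ref{ne}) is exact, with $\epsilon=1$ and $\delta$ replaced by $c\delta$. The fluid equations give
\begin{equation}
n^2(c^2-2\phi)=c^2 .\label{bern}
\end{equation}
So $n$ is a function of $\phi$, and Poisson's equation implies $\int n_e\phi_x\,dx=0$. By (\ref{force}),
\[
\int_0^\infty k^2|R|^2\Bigl[F\bigl(\tfrac12(Hk+c\delta)^2\bigr)-F\bigl(\tfrac12(Hk-c\delta)^2\bigr)\Bigr]dk=0 .
\]
The bracket has a fixed sign, so $R\equiv0$. Then $\phi=H^2(\ln\Delta)_{xx}$, where $\Delta$ and the products $\Delta\chi_j$ are finite sums of real exponentials \cite{KM,GGKM}. The function $G$ is now even in $k$, and its poles give
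\[
|\psi_k^\pm|^2=G=1-\sum_j\frac{2\kappa_j\chi_j^2}{k^2+\kappa_j^2}.
\]
Hence $n=n_e-\phi_{xx}$ extends to complex $x$ as a quotient of exponential sums, singular at most at the zeros of $\Delta$. At such a zero $\phi$ has a pole, and (\ref{bern}) forces $n=0$. So $n$ is entire, of order at most one.

As $\mathrm{Re}\,x\to\pm\infty$, $\phi\to0$ uniformly in $\mathrm{Im}\,x$. By (\ref{bern}), $n$ is bounded outside a vertical strip, and by the Phragm\'en--Lindel\"of principle it is bounded inside. Thus $n\equiv1$ and $\phi\equiv0$.

\subsection{Exact solution for $H=2$}

At $H=2$ we have $g=2$, and the electron Hamiltonian $L$ is also the Lax operator of the left side of (\ref{main}). By (\ref{levels}), the $\kappa_j$ of every solution are constant. If the trapped electrons are initially thermal, then $\mu_j\equiv0$ for any $\nu$, including $\nu=0$.

Let $V_0$ be any real Schwartz function, with data $a_0$, $b_0$, $R_0$, $\kappa_j$ and $C_j(0)=\|f_+(\cdot,i\kappa_j)\|^{-2}$. We show that \emph{(\ref{main}) has a solution for all $\tau\ge0$ with initial value $V_0$ and scattering data}
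\begin{gather}
b=b_0\,e^{(8iBk^3-\pi\alpha|k|)\tau},\qquad a=a_0e^{\Lambda},\qquad
C_j=C_j(0)\,e^{8B\kappa_j^3\tau-\Lambda(i\kappa_j,\tau)},\label{data}\\
\Lambda(k,\tau)=\frac1{2\pi i}\int_{-\infty}^\infty\frac{\ln\bigl[1-|R_0(p)|^2(1-e^{-2\pi\alpha|p|\tau})\bigr]}{p-k}\,dp,\qquad \mathrm{Im}\,k>0 .\notag
\end{gather}
On the real axis $\Lambda$ denotes the boundary value. Its definition ensures $|a|^2=1+|b|^2$, and therefore
\begin{equation}
\mathrm{Re}\,\Lambda_\tau=-\pi\alpha|k||R|^2 .\label{reL}
\end{equation}

We first check that these data belong to a potential. By Marchenko's theorem (\cite{Mar}, Sec.~3.5), data with $C_j>0$ come from a real $V$ with $(1+|\xi|)V\in L^1$ if the following conditions hold.
\begin{enumerate}
\item $R$ is continuous for $k\neq0$, $R(-k)=\overline{R(k)}$, $R=O(1/k)$ at infinity, and $1-|R|^2\ge Ck^2/(1+k^2)$ for some $C>0$.
\item The function $a$, determined by $|R|$ and its zeros $i\kappa_j$, has $ka$ continuous up to the real axis, and $k(a+b)\to0$ as $k\to0$.
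\item The Fourier transforms of the reflection coefficients $b/a$ and $-\bar b/a$ have derivatives that are integrable with weight $1+|y|$.
\end{enumerate}
The first two are inherited from $V_0$, because $|R|\le|R_0|$, $\Lambda(-k)=\overline{\Lambda(k)}$ and $\Lambda(0)=0$.

For the third, the initial reflection coefficients are Schwartz functions. The logarithm in $\Lambda$ is even, smooth on each closed half-line, rapidly decreasing and zero at $p=0$. The reflection coefficients at time $\tau$ are thus rapidly decreasing, and are singular only at $k=0$, through terms $|k|$, $k\ln|k|$ and weaker ones. Their $m$th derivatives there are $O(|k|^{3/4-m})$ for $m\ge1$. Consequently the $m$th derivatives of their Fourier transforms are $O(|y|^{-7/4-m})$. The same bounds hold after differentiation in $\tau$.

The potential is $V=-2\,d\mathcal K(\xi,\xi)/d\xi$, where
\begin{gather*}
\mathcal K(\xi,y)+\Omega(\xi+y)+\int_\xi^\infty\mathcal K(\xi,z)\Omega(z+y)\,dz=0,\qquad y\ge\xi,\\
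\Omega(y)=\frac1{2\pi}\int Re^{iky}dk+\sum_jC_je^{-\kappa_jy}.
\end{gather*}
It is smooth by the bounds just given. Differentiate the integral equation in $\tau$, multiply by $\mathcal K(\xi,y)$, integrate over $y>\xi$ and use the symmetry of the kernel. This gives
\[
\mathcal K_\tau(\xi,\xi)=-\Omega_\tau(2\xi)-2\int_\xi^\infty\mathcal K(\xi,y)\Omega_\tau(\xi+y)\,dy-\int_\xi^\infty\!\!\int_\xi^\infty\mathcal K(\xi,y)\mathcal K(\xi,z)\Omega_\tau(y+z)\,dy\,dz .
\]
Since $f_+=e^{ik\xi}+\int_\xi^\infty\mathcal K(\xi,y)e^{iky}dy$, it follows that
\begin{equation}
V_\tau=\frac\partial{\partial\xi}\Bigl[\frac1\pi\int R_\tau f_+^2\,dk+2\sum_j\frac{\dot C_j}{C_j}\chi_j^2\Bigr].\label{var}
\end{equation}

The terms of (\ref{data}) that contain $B$ are the usual KdV evolution, and they contribute $B(6VV_\xi-V_{\xi\xi\xi})$ \cite{GGKM,Mar}. The remaining part of the bracket is
\begin{equation}
-\alpha\int|k|Rf_+^2\,dk-\frac1\pi\int\Lambda_\tau Rf_+^2\,dk-2\sum_j\Lambda_\tau(i\kappa_j)\chi_j^2 .\label{rest}
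\end{equation}
By (\ref{G}), $Rf_+^2=(G-1)-(|f_+|^2-1)$. The function $\Lambda_\tau$ is analytic in the upper half-plane and is $O(1/k)$. Closing the contour there gives
\[
\int\Lambda_\tau(G-1)\,dk=-2\pi\sum_j\Lambda_\tau(i\kappa_j)\chi_j^2,
\]
which cancels the sum in (\ref{rest}). Because $|f_+|^2$ is even in $k$, only $\mathrm{Re}\,\Lambda_\tau$ enters the other piece. By (\ref{reL}), (\ref{rest}) equals
\[
-\alpha\int|k|\bigl[Rf_+^2+|R|^2(|f_+|^2-1)\bigr]dk .
\]
This is $\alpha J$ up to a term independent of $\xi$, so (\ref{var}) is (\ref{main}).

The nonlinear Landau term thus acts linearly on $b(k)$. The rate $\pi\alpha|k|$ is the linear Landau rate at the wave number $2k$. All $N$-soliton solutions, for which $b_0=0$, propagate without loss. The situation resembles self-induced transparency in optics \cite{AKN}.

The trace formula of Zakharov and Faddeev \cite{ZF} gives the wave energy at all times:
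\begin{equation}
\int V^2d\xi=\frac{16}3\sum_j\kappa_j^3+\frac8\pi\int_0^\infty k^2\ln\bigl(1+|b_0|^2e^{-2\pi\alpha k\tau}\bigr)dk .\label{trace}
\end{equation}
Using $|b_0|^2\le C/k^2$ and splitting the integral at $k=\ln\tau/(\pi\alpha\tau)$, we see that the last term is $O(\tau^{-3}\ln^4\tau)$. The damping therefore saturates at exactly the energy of the solitons contained in $V_0$. Also $\max|V|\ge\max_j\kappa_j^2$ at all times. A nonzero pulse with $\phi^{(1)}\ge0$ always has a bound state, so it never dies out.

\subsection{Instability in the absence of collisions}

We finally show why the range (\ref{window}) is needed for compressive solitons when $H\neq2$. Let $\nu=0$ and $g=\lambda(\lambda+1)$ with $\lambda>0$, so that $B>0$. Set $\alpha=0$, and choose $\epsilon$ so that $\kappa=1$. Then \emph{for $\lambda\ne1$ and sufficiently large $K$, the soliton (\ref{sol}) with $\mu_j=0$ has a purely growing mode}.

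For a perturbation $e^{\omega\tau}Y$ in the soliton frame, (\ref{mu}) gives $\mu_j=-K\langle\chi_j^2,Y\rangle e^{\omega\tau}$. Hence
\begin{equation}
\omega Y=\partial_\xi(B\mathcal L-K\Pi)Y,\qquad \Pi Y=\sum_j\langle\chi_j^2,Y\rangle\chi_j^2 .\label{eig}
\end{equation}
We use the known facts that $\mathcal LU_\xi=0$, and that $\mathcal L\ge0$ both on odd functions and on functions orthogonal to $U$ \cite{Ben}.

On even functions, $M=-\partial_\xi\mathcal L\partial_\xi$ is then nonnegative, and the range of $M^{1/2}$ is orthogonal to $U$. The self-adjoint operator
\[
\Sigma=M^{1/2}(B\mathcal L-K\Pi)M^{1/2}
\]
is therefore a finite rank perturbation of a nonnegative operator. Its negative spectrum consists of eigenvalues. Suppose $\Sigma z=-(\omega^2/B)z$ with $\omega>0$, and put
\[
Y_e=M^{1/2}z,\qquad Y_o=\omega^{-1}\partial_\xi(B\mathcal L-K\Pi)Y_e .
\]
Since $\Pi$ annihilates odd functions, $Y=Y_e+Y_o$ solves (\ref{eig}).

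To find a negative eigenvalue, let $P\propto\sech^{2\lambda}\xi$ be the square of the normalized ground state. Direct differentiation gives
\[
\mathcal LP_\xi=(\lambda-1)\bigl[(4\lambda+10)\sech^2\xi-4(\lambda+1)\bigr]P_\xi .
\]
The mean of $\sech^2\xi$ with weight $P_\xi^2$ is $4\lambda/(4\lambda+3)$. Therefore
\[
\Gamma\equiv\langle P,MP\rangle=\frac{12(\lambda-1)^2}{4\lambda+3}\,\|P_\xi\|^2,
\]
which is positive for $\lambda\ne1$. With the trial function $M^{1/2}P$, the lowest eigenvalue of $\Sigma$ is negative for large $K$, and
\begin{equation}
\omega^2\ge BK\Gamma-\frac{B^2}{\Gamma}\langle MP,\mathcal LMP\rangle .
\end{equation}

Since $K\propto\epsilon^{-1/2}$, the growth rate in physical units is at least of order $\epsilon^{5/4}\omega_{pi}$. This exceeds the damping rate $\delta\epsilon^{1/2}\omega_{pi}$, consistently with setting $\alpha=0$. The mechanism is the adiabatic response of trapped electrons, which is known to destabilize periodic classical waves \cite{DF}.

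\section{Concluding remarks}

The linear Landau term used in \cite{OS,MBJ,BM} has been replaced by the functional (\ref{J}), which contains the resonant response to all orders in $\hbar$ and in the amplitude. The quantum effect on the soliton lifetime is large. It is the factor $1/D$ given by (\ref{D}) and (\ref{clausen}), which becomes infinite at the values (\ref{Hl}). At $H=2$ the whole evolution is given by (\ref{data}).

The results have definite limits. Equations (\ref{main}) and (\ref{law}) are asymptotic, and we have not proved convergence of solutions of (\ref{ions})--(\ref{wig}) to them. For compressive solitons with $H\ne2$, the law (\ref{law}) needs the weak collisions (\ref{window}). When $D$ is small, the corrections omitted from (\ref{closure}) must be small compared with the reduced damping. The model also neglects exchange and correlations. In a degenerate gas $H=2$ corresponds to a density parameter $r_s\approx2$, where these effects are not small.

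The nonlinear stage of the instability of Section III\,E remains to be studied.

\begin{thebibliography}{99}
\bibitem{HM} F. Haas and S. Mahmood, Phys. Rev. E {\bf 92}, 053112 (2015).
\bibitem{OS} E. Ott and R. N. Sudan, Phys. Fluids {\bf 12}, 2388 (1969).
\bibitem{MM} J. D. Meiss and P. J. Morrison, Phys. Fluids {\bf 26}, 983 (1983).
\bibitem{MBJ} A. Mukherjee, A. Bose and M. S. Janaki, arXiv:1405.4107 (2014).
\bibitem{BM} A. Barman and A. P. Misra, arXiv:1702.05035 (2017).
\bibitem{MCB} A. P. Misra, D. Chatterjee and G. Brodin, arXiv:2106.12754 (2021).
\bibitem{Dal} J. Daligault, Phys. Plasmas {\bf 21}, 040701 (2014).
\bibitem{BZM} G. Brodin, J. Zamanian and J. T. Mendon\c{c}a, arXiv:1505.01381 (2015).
\bibitem{CC} A. H. Castro Neto and A. O. Caldeira, Phys. Rev. E {\bf 48}, 4037 (1993).
\bibitem{EHG} D. K. Efimkin, J. Hofmann and V. Galitski, Phys. Rev. Lett. {\bf 116}, 225301 (2016).
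\bibitem{Mel} V. K. Mel'nikov, Inverse Problems {\bf 6}, 233 (1990).
\bibitem{LL} J. Leon and A. Latifi, J. Phys. A {\bf 23}, 1385 (1990).
\bibitem{AEGS} J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, J. Math. Phys. {\bf 43}, 3415 (2002).
\bibitem{Mar} V. A. Marchenko, {\it Sturm--Liouville Operators and Applications} (Birkh\"auser, Basel, 1986).
\bibitem{DT} P. Deift and E. Trubowitz, Commun. Pure Appl. Math. {\bf 32}, 121 (1979).
\bibitem{Wig} E. Wigner, Phys. Rev. {\bf 40}, 749 (1932); J. G. Kirkwood, Phys. Rev. {\bf 44}, 31 (1933).
\bibitem{Gur} A. V. Gurevich, Sov. Phys. JETP {\bf 26}, 575 (1968).
\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal and R. M. Miura, Commun. Pure Appl. Math. {\bf 27}, 97 (1974).
\bibitem{LaLi} L. D. Landau and E. M. Lifshitz, {\it Quantum Mechanics}, 3rd ed. (Pergamon, Oxford, 1977), \S 25.
\bibitem{KM} I. Kay and H. E. Moses, J. Appl. Phys. {\bf 27}, 1503 (1956).
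\bibitem{AKN} M. J. Ablowitz, D. J. Kaup and A. C. Newell, J. Math. Phys. {\bf 15}, 1852 (1974).
\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).
\bibitem{Ben} T. B. Benjamin, Proc. R. Soc. London A {\bf 328}, 153 (1972); M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).
\bibitem{DF} I. Y. Dodin and N. J. Fisch, arXiv:1107.3075 (2011).
\end{thebibliography}
\end{document}
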